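# Global branches and exact frequency ranges for singular nonlinear Dirac systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a global bifurcation theorem for planar Dirac systems on the half-line in which both the potential and the nonlinearity may be singular at the origin. For the Soler equation with a radial electrostatic potential whose singularity is subcritical, we determine exactly the frequencies at which a bound state of given nodal index exists. For a class of potentials containing every subcritical Coulomb field, each bifurcating branch covers the whole corresponding range. We show by an example that this fails for general potentials.

**Keywords.** Dirac system, Soler model, Coulomb potential, nodal index, global bifurcation.

## 1. Introduction

In this paper we study the system
$$Jz'+P(x)z=\lambda z+S(x,z)z,\qquad x>0,\quad z=(u,v)\in\mathbb R^2,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\tag{1.1}$$
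with continuous symmetric matrices $P$ and $S$. A *bound state* is a nontrivial solution with $z(0^+)=z(+\infty)=0$. The main example is the radial Soler equation, for which $k=\pm1$ and
$$P=\begin{pmatrix}-1+V&-k/x\\-k/x&1+V\end{pmatrix},\qquad S=\gamma(x)F\Big(\frac{u^2-v^2}{x^2}\Big)\begin{pmatrix}1&0\\0&-1\end{pmatrix}.\tag{1.2}$$
Soler's cubic model is the case $\gamma\equiv1$, $F(s)=s$.

The use of nodal properties to separate global branches goes back to P. Rabinowitz [12]. Homoclinic solutions of systems on the line were treated by S. Secchi and C. Stuart [13] and by I. Longo, C. Pötzsche and R. Skiba [11], and regular Dirac systems by A. Capietto and W. Dambrosio [2].

The closest work is that of A. Capietto, W. Dambrosio and D. Papini [3, Theorems 4.3 and 4.8]. They show that each eigenvalue generates a continuum of constant nodal index, which is unbounded or reaches the essential spectrum. They assume integrable asymptotics for $P$ and the limit point case at zero, and they take $S$ Lipschitz in $z$, bounded near $x=0$ and decaying at infinity. For $V=-\nu/x$ in (1.2) this requires $|\nu|<\sqrt3/2$, and $\gamma\equiv1$ is excluded. The alternative is left undecided.

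In Sections 2 and 3 we develop the linear theory, replacing asymptotic integration by indefinite quadratic Lyapunov functions, a classical tool for dichotomies [5]. The Soler term does not appear in the derivative of the relevant form, so its size near zero plays no role. In Subsection 4.1 we obtain a bifurcation theorem (Theorem 4.2) which contains the two theorems just quoted and applies to the Soler model for all $|\nu|<1$.

In Subsection 4.2 we give a necessary and sufficient condition for the existence of a bound state of given index and frequency (Theorem 4.5). It yields infinitely many bound states at every $\lambda\in(0,1)$, for every continuous $V$ with $V(+\infty)=0$ and $\limsup_{x\to0}x|V(x)|<1$. The proof minimizes a convex functional of a potential under a spectral constraint. This idea was used for Sturm–Liouville problems by Y. Ilyasov and N. Valeev [10]. D. Gontier and H. Van Den Bosch [9] used it for the Soler equation with $V\equiv0$, working with the lowest eigenvalue and without symmetry.

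In Subsection 4.3 we decide the alternative by a priori bounds (Theorem 4.7). For the cubic model with $V=-\nu/x$, $\nu>0$, the outcome is that a bound state of index $n$ and frequency $\lambda\in(-1,1)$ exists if and only if
$$\nu<1,\qquad n\ge0,\qquad 0<\lambda<\lambda_n,$$
where $\lambda_n$ is the Sommerfeld eigenvalue. Moreover, the branch issuing from $\lambda_n$ covers all of $(0,\lambda_n)$ (Corollary 4.8). Proposition 4.9 shows that this last property needs some restriction on $V$.

For $V\equiv0$, existence for $\lambda\in(0,1)$ is due to T. Cazenave and L. Vázquez [4], and the excited states to M. Balabane, T. Cazenave, A. Douady and F. Merle [1]; see also M. Esteban and É. Séré [7]. Y. Ding and B. Ruf [6] allow Coulomb-type potentials with a different class of nonlinearities. We know of no earlier determination of the frequency ranges in the presence of an external field.

We write $M^2_S$ for the real symmetric $2\times2$ matrices. The space $\mathcal X$ consists of the continuous maps $(0,+\infty)\to\mathbb R^2$ vanishing at both ends, with the supremum norm $\|\cdot\|$.

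## 2. Linear systems

Let $\mu^-<\mu^+$ and $\Lambda=(\mu^-,\mu^+)$. We assume that $P\in C((0,+\infty),M_S^2)$ satisfies the following conditions.

**(P1)** $P(x)\to\operatorname{diag}(\mu^-,\mu^+)$ as $x\to+\infty$.

**(P2)** There are $\beta\ge1$ and $B\in M_S^2$ with $\det B<0$ such that $x^\beta P(x)$ is bounded near zero and
$$\liminf_{x\to0^+}\ \min_{|z|=1}\ x^\beta\langle Bz,JP(x)z\rangle>0 .$$

**Remark 2.1.** Condition (P2) holds whenever $x^\beta P(x)\to P^*$ with $\det P^*<0$. Indeed, $JP^*$ then has a positive and a negative eigenvalue, and in the corresponding coordinates $z_\pm$ we take $\langle Bz,z\rangle=z_+^2-z_-^2$. This covers all the matrices of [3], including those with anomalous magnetic moment.

For (1.2), the choice $\langle Bz,z\rangle=k(v^2-u^2)$ gives
$$\langle Bz,JPz\rangle=|z|^2/x-2kVuv .$$
So (P2) holds with $\beta=1$ as soon as $\limsup_{x\to0}x|V|<1$.

### 2.1 Estimates at the endpoints

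**Lemma 2.2.** *Let $(p,q)$ be a nontrivial solution on $(-\infty,0]$ of*
$$\dot p=(a+w)p+bq,\qquad \dot q=cp-(a+w)q,\tag{2.1}$$
*where the coefficients are locally integrable, $|a|\le A$ and $0<\delta\le b,c\le A$. If $pq$ is bounded below, then $pq>0$ everywhere. If in addition $w\ge0$, then*
$$|(p,q)(t)|\le C(\delta,A)\,e^{\delta t}|(p,q)(0)| .$$

*Proof.* We have $\frac d{dt}(pq)=cp^2+bq^2\ge\delta(p^2+q^2)\ge2\delta|pq|$. Thus $pq$ is strictly increasing, and its finite limit at $-\infty$ must be zero. Hence $pq>0$ and
$$\delta\int_{-\infty}^t(p^2+q^2)\le (pq)(t)\le e^{2\delta t}(pq)(0).$$
If $w\ge0$, then $\frac d{dt}p^2\ge-2Ap^2$. So $p(t)^2\le e^{2A}\int_t^{t+1}p^2$ for $t\le-1$, and $p(t)^2\le e^{2A}p(0)^2$ for $t\ge-1$. Moreover $\frac d{dt}q^2\le3A(p^2+q^2)$ and $\liminf_{t\to-\infty}q^2=0$, so that $q(t)^2\le3A\int_{-\infty}^t(p^2+q^2)$. ∎

We apply this to nontrivial solutions of
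$$Jz'+P(x)z=\lambda z+Q(x)z,\qquad Q\in L^1_{\rm loc}((0,+\infty),M_S^2).\tag{2.2}$$

**Lemma 2.3.** *(i) There are $\epsilon,\bar x,\delta,C>0$ with the following property. Let $\lambda\in\Lambda$ and $x_0\le\bar x$. Suppose that on $(0,x_0]$ we have $Q=\tilde Q+WB$, with $W$ scalar and $x^\beta|\tilde Q|\le\epsilon$. Then $\langle Bz,z\rangle$ is strictly increasing on $(0,x_0]$, and it is positive if it is bounded below. In that case, if $W$ does not change sign,*
$$|z(x)|\le C(x/x_0)^\delta|z(x_0)|,\qquad 0<x\le x_0 .$$

*(ii) For every compact $K\subset\Lambda$ there are $\epsilon_K,X_K,\delta,C>0$ with the following property. Let $\lambda\in K$ and $X\ge X_K$. Suppose that on $[X,+\infty)$ we have $|Q|\le2\epsilon_K$ and $uv$ is bounded above. Then*
$$uv<0,\qquad |z(x)|\le Ce^{-\delta(x-X)}|z(X)|,\qquad x\ge X .$$

*Proof.* (i) Take $\bar x\le1$, linear coordinates with $\langle Bz,z\rangle=pq$, and the variable $t=-\int_x^{x_0}r^{-\beta}dr\le\log(x/x_0)$. The system is
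$$z'=J(P-\lambda-\tilde Q)z-WJBz .$$
Both matrices are traceless, and $JB$ is diagonal in these coordinates because $\langle Bz,JBz\rangle=0$. We therefore obtain (2.1), with $w$ a constant multiple of $x^\beta W$ and
$$cp^2+bq^2=2x^\beta\langle Bz,J(P-\lambda-\tilde Q)z\rangle$$
as quadratic forms. For small $\epsilon$ and $\bar x$, (P2) gives the required bounds on $a,b,c$. Exchanging $p$ and $q$ reverses the sign of $w$, so Lemma 2.2 applies.

(ii) Put $t=X-x$, $(p,q)=(u,-v)$ and $P-Q=(r_{ij})$. Then (2.1) holds with $w=0$, $a=-r_{12}$, $b=r_{22}-\lambda$ and $c=\lambda-r_{11}$. Now use (P1). ∎

### 2.2 The nodal index

Let $e_\theta=(\cos\theta,\sin\theta)$. If $\pm z=\rho e_\theta$, with $\rho=|z|$, solves (2.2), then
$$\theta'=\langle(\lambda-P+Q)e_\theta,e_\theta\rangle .\tag{2.3}$$
Fix a component $\Theta=(\theta^-,\theta^+)$ of $\{\theta:\langle Be_\theta,e_\theta\rangle>0\}$. Its length is less than $\pi$, and the other components are its translates by $\pi\mathbb Z$.

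**Definition 2.4.** Suppose that $\langle Bz,z\rangle>0$ near zero and $uv<0$ near infinity. There are a unique $\sigma\in\{+,-\}$ and a unique continuous $\theta$ such that $z=\sigma\rho e_\theta$ and $\theta\in\Theta$ near zero. We call $\sigma$ the *sign* and $\theta$ the *angle* of $z$. The *index* of $z$ is the integer $n$ such that $\theta\in n\pi+(\pi/2,\pi)$ near infinity.

In the setting of [3], $n$ agrees up to an additive constant with the integer defined there through the rotation number.

## 3. The linear eigenvalue problem

An *eigenvalue* is a number $\lambda\in\Lambda$ for which
$$Jz'+P(x)z=\lambda z\tag{3.1}$$
has a bound state.

**Proposition 3.1.** *For $\lambda\in\Lambda$, the solutions of (3.1) with $\langle Bz,z\rangle\ge0$ near zero form a line $\mathbb R\zeta_\lambda$, and those with $uv\le0$ near infinity form a line $\mathbb R\xi_\lambda$. Normalize $|\zeta_\lambda(1)|=|\xi_\lambda(1)|=1$, with polar angles $\vartheta_0(x,\lambda)\in\Theta$ near zero and $\vartheta_\infty(x,\lambda)\in(\pi/2,\pi)$ near infinity, respectively. Then $\zeta_\lambda$ and $\xi_\lambda$ depend continuously on $\lambda$, and*
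$$D(\lambda)=\vartheta_0(1,\lambda)-\vartheta_\infty(1,\lambda)$$
*is continuous and strictly increasing.*

*Proof.* Take solutions $z_j$ with $\langle Bz_j,z_j\rangle=0$ at $x=1/j$ and $|z_j(1)|=1$. By Lemma 2.3, a subsequence converges to a solution with $\langle Bz,z\rangle\ge0$ on $(0,\bar x]$. By the same lemma, the solutions with $\langle Bz,z\rangle\ge0$ near zero are exactly those vanishing at zero, so they form a subspace. It is proper, since its elements satisfy $\langle Bz,z\rangle\ge0$ at $\bar x$.

The condition $\vartheta_0\in\overline\Theta$ on $(0,\bar x]$ passes to limits, so uniqueness gives continuity in $\lambda$. The argument for $\xi_\lambda$ is the same.

Solutions $z,\tilde z$ with parameters $\lambda,\tilde\lambda$ satisfy $(u\tilde v-v\tilde u)'=(\tilde\lambda-\lambda)\langle z,\tilde z\rangle$. Integrate this over $(0,1)$ for $\zeta$ and over $(1,+\infty)$ for $\xi$, and let $\tilde\lambda\to\lambda$ using the uniform decay. We get
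$$D'(\lambda)=\int_0^1|\zeta_\lambda|^2+\int_1^{+\infty}|\xi_\lambda|^2>0 .\qquad∎$$

The sign of $\vartheta_0-\vartheta_\infty-n\pi$ does not depend on $x$. For $n\in\mathbb Z$ define $\lambda_n\in[\mu^-,\mu^+]$ by
$$\{\lambda\in\Lambda:D(\lambda)<n\pi\}=(\mu^-,\lambda_n).\tag{3.2}$$
The eigenvalues are exactly those $\lambda_n$ which lie in $\Lambda$, and the eigenfunctions of $\lambda_n$ have index $n$.

**Lemma 3.2.** *Let $\lambda\in\Lambda$, let $Q$ be continuous, and let $z$ be a solution of (2.2) of index $n$. If $\langle Qz,z\rangle$ is nonnegative and not identically zero, then $\lambda<\lambda_n$.*

*Proof.* The angle $\theta$ is a supersolution of (2.3) with $Q=0$. Suppose that $\theta(x_1)<\vartheta_0(x_1)$. The solution $\tilde\theta$ of that equation through $(x_1,\theta(x_1))$ satisfies $\theta\le\tilde\theta<\vartheta_0$ on $(0,x_1]$. Hence $\tilde\theta\in\Theta$ near zero, contradicting Proposition 3.1.

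Thus $\vartheta_0\le\theta$, and in the same way $\theta\le\vartheta_\infty+n\pi$. So $D(\lambda)\le n\pi$. Equality would give $\theta\equiv\vartheta_0$ and $\langle Qz,z\rangle\equiv0$. ∎

## 4. The nonlinear eigenvalue problem

### 4.1 Global bifurcation

We assume that $S\in C((0,+\infty)\times\mathbb R^2,M_S^2)$ satisfies the following conditions.

**(S1)** $S(x,0)=0$, and $S(x,z)\to0$ as $(x,z)\to(+\infty,0)$.

**(S2)** $S=\tilde S+WB$, where $x^\beta\tilde S(x,z)\to0$ as $x\to0^+$, uniformly for bounded $z$, and the continuous scalar function $W$ does not change sign on $\{x\le1,\ \langle Bz,z\rangle\ge0\}$.

No bound is imposed on $W$ near $x=0$. We shall also refer to the optional condition

**(S3)** $S(x,z)\to0$ as $x\to+\infty$, uniformly for bounded $z$.

Lemma 2.3, with $Q(x)=S(x,z(x))$, shows that for $\lambda\in\Lambda$ every bounded nontrivial solution vanishing at infinity is a bound state and has a sign and an index. Let $\Sigma_n^\sigma\subset\mathcal X\times\Lambda$ consist of the bound states $(z,\lambda)$ of index $n$ and sign $\sigma$, together with $(0,\lambda_n)$ if $\lambda_n\in\Lambda$.

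For $m\in\mathbb N$ choose a symmetric $S_m(x,z)$ which vanishes for $x\notin[1/m,m]$. On $[1/m,m]\times\mathbb R^2$ we require it to be continuous, bounded and Lipschitz in $z$, with $S_m(x,0)=0$ and $|S_m-S|\le1/m$ for $|z|\le m$. Polynomial approximation, composed with the retraction onto $\{|z|\le m\}$, provides such a map. Put $S_\infty=S$.

**Lemma 4.1.** *Let $K\subset\Lambda$ be compact and let $m_j\to\infty$, the value $\infty$ being allowed. Let $z_j$ be a bound state of index $n$ and sign $\sigma$ for the nonlinearity $S_{m_j}$, with parameter $\ell_j\in K$. Suppose that $\|z_j\|$ is bounded and that $|S(x,z_j(x))|\le\epsilon_K$ on a half-line independent of $j$. Then a subsequence of $(z_j,\ell_j)$ converges to a point of $\Sigma_n^\sigma$.*

*Proof.* Since $1/m\le\min(x,1/x)$ on $[1/m,m]$, Lemma 2.3 applies for large $j$, with $x_0$ and $X$ independent of $j$. So the functions $\hat z_j=z_j/\|z_j\|$ decay uniformly at both ends. They solve linear systems with locally uniformly bounded coefficients.

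By Ascoli's theorem, along a subsequence $\hat z_j\to\hat z$ in $\mathcal X$, $\|z_j\|\to r$ and $\ell_j\to\lambda$. Then $\|\hat z\|=1$ and
$$J\hat z'+P\hat z=\lambda\hat z+S(x,r\hat z)\hat z .$$
The angles converge locally uniformly. Their limit lies in $\overline\Theta$ on $(0,x_0]$ and in $n\pi+[\pi/2,\pi]$ on $[X,+\infty)$. Hence $\hat z$ has index $n$ and sign $\sigma$. If $r=0$, this forces $\lambda=\lambda_n$. In either case $(r\hat z,\lambda)\in\Sigma_n^\sigma$. ∎

We use two classical facts from topology (see [15]).

- **(T1)** If a component of a compact metric space misses a closed subset, then the space is the union of two disjoint compact sets, one containing the component and the other the subset.
- **(T2)** If neither of two disjoint closed subsets of a rectangle separates two given points, then their union does not separate them.

**Theorem 4.2.** *Assume (P1), (P2), (S1) and (S2), and let $\lambda_n\in\Lambda$. For each sign $\sigma$, the component $\mathcal C_n^\sigma$ of $(0,\lambda_n)$ in $\Sigma_n^\sigma$ is not compact. If (S3) also holds, then $\mathcal C_n^\sigma$ is unbounded in $\mathcal X\times\Lambda$, or its projection on $\Lambda$ accumulates at $\mu^-$ or $\mu^+$.*

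*Proof.* The second assertion follows from the first and Lemma 4.1.

Suppose that $\mathcal C_n^\sigma$ is compact, and choose $K=[\lambda',\lambda'']\subset\Lambda$ whose interior contains its projection. Compact subsets of $\mathcal X$ vanish uniformly at infinity. By (S1), $\mathcal C_n^\sigma$ therefore has a neighbourhood
$$U=\{\|z\|<R,\ \ \sup_{x\ge X}|z(x)|<\eta,\ \ \lambda'<\lambda<\lambda''\}$$
on whose closure $|S(x,z(x))|\le\epsilon_K$ for $x\ge X$. By Lemma 4.1, $\Sigma_n^\sigma\cap\overline U$ is compact. By (T1) there is an open set $\mathcal O$ with
$$\mathcal C_n^\sigma\subset\mathcal O\subset U,\qquad\partial\mathcal O\cap\Sigma_n^\sigma=\emptyset .$$

Fix $m$. For $t\ge0$ and $\lambda\in K$, let $\hat z$ be the solution of
$$J\hat z'+P\hat z=\lambda\hat z+S_m(x,\sigma t\hat z)\hat z$$
which equals $\zeta_\lambda$ on $(0,1/m]$. It is global, never vanishes, and depends continuously on $(t,\lambda)$. Let $\theta(x;t,\lambda)$ be its polar angle, equal to $\vartheta_0$ near zero, and put
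$$d(t,\lambda)=\theta(m;t,\lambda)-\vartheta_\infty(m,\lambda)-n\pi .$$
Then $d(0,\lambda)$ has the sign of $\lambda-\lambda_n$. If $d(t,\lambda)=0$ and $t>0$, then $\sigma t\hat z$ is a bound state for $S_m$ of index $n$ and sign $\sigma$.

Choose $T$ with $T|\zeta_\lambda(1/m)|>R$ on $K$, and let $Z$ be the zero set of $d$ in $[0,T]\times K$. We claim that the component of $(0,\lambda_n)$ in $Z$ meets one of the three sides other than $t=0$. Otherwise (T1) splits $Z$ into two disjoint compact sets, one missing those three sides and the other missing the side $t=0$. By (T2), $Z$ would not separate $(0,\lambda')$ from $(0,\lambda'')$, where $d$ has opposite signs. This proves the claim.

The map $(t,\lambda)\mapsto(\sigma t\hat z,\lambda)$ is continuous from $Z$ to $\mathcal X\times\Lambda$, by Lemma 2.3. The image of the component is connected, contains $(0,\lambda_n)$ and leaves $U$. So it meets $\partial\mathcal O$ at a bound state for $S_m$. Letting $m\to\infty$, Lemma 4.1 gives a point of $\partial\mathcal O\cap\Sigma_n^\sigma$, a contradiction. ∎

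**Remark 4.3.** The hypotheses of [3, Theorem 4.8] imply (P1), (P2) and (S1)–(S3), with $W=0$. The operator domain $D_0$ used there embeds continuously in $L^\infty$, by [3, Proposition 3.1] and the closed graph theorem. Conversely, under those hypotheses, convergence in $\Sigma_n^\sigma$ implies convergence of $z$ and $S(\cdot,z)z$ in $L^2$, by Lemma 2.3, and hence convergence in $D_0$. So Theorem 4.2 contains that result, and gives the alternative for each sign separately.

### 4.2 Application to the Dirac equation: existence

Consider in $\mathbb R^3$ the equation
$$i\boldsymbol\alpha\cdot\nabla\psi-\boldsymbol\beta\psi+V(r)\psi=\lambda\psi+\gamma(r)F(\langle\boldsymbol\beta\psi,\psi\rangle)\boldsymbol\beta\psi,\qquad r=|\mathbf x|,\tag{4.1}$$
where $\boldsymbol\alpha,\boldsymbol\beta$ are the standard Dirac matrices. Let $\chi\in\mathbb C^2$ be a unit vector and let $\sigma_r=\boldsymbol\sigma\cdot\mathbf x/r$, with $\boldsymbol\sigma$ the Pauli matrices. The partial waves
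$$\psi=\frac1r\binom{u\,\sigma_r\chi}{-iv\,\chi}\quad(k=1),\qquad\psi=\frac1r\binom{u\,\chi}{-iv\,\sigma_r\chi}\quad(k=-1)$$
reduce (4.1) to (1.1)–(1.2). All statements below concern solutions of this form, with $\lambda\in\Lambda=(-1,1)$. From now on we assume:

**(V)** $V$ is continuous, $V(+\infty)=0$ and $\limsup_{x\to0}x|V(x)|<1$.

**(F)** $F$ is an increasing homeomorphism of $\mathbb R$ with $F(0)=0$. The weight $\gamma$ is continuous, positive and bounded on $[1,+\infty)$.

With $B$ as in Remark 2.1, conditions (S1)–(S3) hold with $\tilde S=0$, so Theorem 4.2 applies. We take $\Theta=(\pi/4,3\pi/4)$ if $k=1$, and $\Theta=(-\pi/4,\pi/4)$ if $k=-1$.

Put $E=\lambda-V$ and $s=(u^2-v^2)/x^2$, and write from now on $W=\gamma F(s)$. The system reads
$$u'=-\frac kxu+(1+W-E)v,\qquad v'=\frac kxv+(1+W+E)u,\tag{4.2}$$
or, in polar coordinates,
$$\theta'=E+(1+W)\cos2\theta+\frac kx\sin2\theta,\tag{4.3}$$
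$$(\log\rho)'=(1+W)\sin2\theta-\frac kx\cos2\theta .\tag{4.4}$$
For any function $W$ we have
$$\big(k(v^2-u^2)\big)'=2|z|^2/x+4kEuv\ge2(1/x-|E|)|z|^2.\tag{4.5}$$
Fix $x_0\le\bar x$ such that $x|E|$ is at most a constant less than $1$ for $x\le x_0$ and $\lambda\in\Lambda$.

For a bound state, integrating (2.1) shows that $Wz\in L^1(0,1)$. Together with Lemma 2.3, this shows that $\psi$ solves (4.1) in distributions on all of $\mathbb R^3$ and that $\int(1+1/r)|\psi|^2<\infty$.

Let $\omega\in(\pi/2,\pi)$ solve $\cos2\omega=-\lambda$, and put $\omega_n=\omega+n\pi$. The function $\lambda+\cos2\theta$ changes from negative to positive at $\omega_n$, and $3\pi/4-\omega$ has the sign of $\lambda$.

**Lemma 4.4.** *Let $W$ range over a family of locally integrable functions with $\int_x^{x+1}|W|\to0$ uniformly as $x\to+\infty$. Let $A$ be a nondegenerate compact interval on which $\lambda+\cos2\theta$ is negative (respectively, positive). Then there is $X_A$ such that no solution of (4.3) crosses $A$ upwards (respectively, downwards) within $[X_A,+\infty)$. Every solution of (4.3) converges at infinity to a zero of $\lambda+\cos2\theta$.*

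*Proof.* Suppose that $\lambda+\cos2\theta\le-c<0$ on $A$. If $\theta\in A$ on $[x_1,x_2]$, then
$$\theta(x_2)-\theta(x_1)\le-c(x_2-x_1)+o(1)(x_2-x_1+1),$$
where $o(1)$ is uniform as $x_1\to+\infty$. So for large $x_1$ the solution can neither cross $A$ upwards nor remain in it forever. The same $X_A$ works for all translates of $A$ by $\pi\mathbb Z$, and the positive case is symmetric. It follows that $\theta$ is bounded, cannot oscillate, and can only converge to a zero. ∎

In particular, a bound state of index $n$ has $\theta(+\infty)=\omega_n$. With $\lambda_n$ as in (3.2), define
$$\lambda_*=\inf_{x>0}\Big(V(x)+\frac1x\Big)\le0,\qquad I_n=\begin{cases}(\max\{\lambda_*,-1\},\ \lambda_n),&n\ge0,\\(-1,\ \lambda_n),&n<0.\end{cases}$$
We also set $G(s)=\int_0^sF$ and $\Gamma(w)=\int_0^wF^{-1}$. The function $\Gamma$ is convex and superlinear, and for each $\eta>0$ there is $C_\eta$ with
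$$|w|\le\eta+C_\eta\Gamma(w).\tag{4.6}$$

**Theorem 4.5.** *Assume (V) and (F), and let $n\in\mathbb Z$, $\lambda\in(-1,1)$. System (4.2) has a bound state of index $n$ if and only if $\lambda\in I_n$. In particular, for each $\lambda\in(0,1)$ there is a bound state of every index $n>D(\lambda)/\pi$.*

*Proof.* **Necessity.** We have $\langle Sz,z\rangle=x^2\gamma sF(s)\ge0$, and $s\neq0$ near zero. So Lemma 3.2 gives $\lambda<\lambda_n$.

Suppose that $n\ge0$ and $\lambda\le\lambda_*$. At $\theta=\theta^+$ the right side of (4.3) equals $E-1/x\le0$, so $\theta<\theta^+$ everywhere. Then $3\pi/4\le\omega_n\le\theta^+$, which forces $n=0$, $k=1$ and $\lambda=0$. In this case $\eta=3\pi/4-\theta$ is positive and tends to zero. But for large $x$,
$$\eta'\ge(1+W)\sin2\eta-(1-\cos2\eta)/x>0,$$
a contradiction.

**Sufficiency.** Let $\lambda\in I_n$. We now regard $W$ as a free measurable function and set
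$$\mathcal J(W)=\int_0^{+\infty}x^2\gamma\,\Gamma(W/\gamma)\,dx .$$
By (4.6), Lemma 4.4 applies to each sublevel set of $\mathcal J$. Call $(W,\theta)$ *admissible* if $\mathcal J(W)<\infty$, equation (4.3) holds, $\theta\in\overline\Theta$ on $(0,x_0]$, and $\theta(+\infty)\ge\omega_n$.

*Step 1: admissible pairs exist.* If $\lambda>\lambda_*$, then $E-1/x\ge c>0$ on some interval $[x_1,x_2]\subset(x_0,+\infty)$. Take $\theta=\vartheta_0$ up to $x_1$. Solve (4.3) with $W=N\cos2\theta-1$ on $[x_1,x_2]$ and $W=0$ elsewhere. On $[x_1,x_2]$ we have $\theta'\ge c+N\cos^22\theta$, so $\theta$ gains $\pi$ in time at most $\pi/\sqrt{c(c+N)}$. For large $N$ we get $\theta(x_2)\ge\vartheta_\infty(x_2)+n\pi$, and the pair is admissible.

If $n<0$, choose $X>x_0$ with $E>-1$ on $[X,+\infty)$. Take a $C^1$ function $\theta:(0,X]\to\Theta$, equal to $\vartheta_0$ near zero, with $\theta(X)>0$. Since $\cos2\theta\ne0$, equation (4.3) defines $W$ on $(0,X]$. Continue with $W=0$. Then $\theta$ stays positive after $X$, so $\theta(+\infty)\ge0>\omega_n$.

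*Step 2: $\mathcal J$ has a minimizer.* Let $(W_j,\theta_j)$ be a minimizing sequence of admissible pairs. Since $\Gamma$ is superlinear, the $W_j$ are locally uniformly integrable. Along a subsequence, $W_j\rightharpoonup W$ in $L^1_{\rm loc}$ and $\theta_j\to\theta$ locally uniformly. Equation (4.3) and the condition on $(0,x_0]$ pass to the limit, and $\mathcal J(W)\le\liminf\mathcal J(W_j)$ by convexity.

For small $\eta>0$, Lemma 4.4 with $A=[\omega_n-2\eta,\omega_n-\eta]$ gives $\theta_j\ge\omega_n-2\eta$ on $[X_A,+\infty)$ for all $j$. Hence $\theta(+\infty)\ge\omega_n$, and $(W,\theta)$ is a minimizer.

Moreover $W\not\equiv0$. Otherwise $\theta=\vartheta_0<\vartheta_\infty+n\pi$, because $\lambda<\lambda_n$, and so $\theta(+\infty)=\omega_n$. Proposition 3.1 would then give $\theta=\vartheta_\infty+n\pi$, a contradiction.

*Step 3: the Euler–Lagrange equation.* Let $z=\rho e_\theta$, where $\rho>0$ solves (4.4). Consider the vector space of bounded measurable functions $h$ vanishing outside $\{x\in[1/N,N]:|W(x)|\le N\}$ for some $N$. On this space put
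$$L_1(h)=\int h\,(u^2-v^2),\qquad L_2(h)=\int h\,x^2F^{-1}(W/\gamma).$$
Both functionals are nonzero, and $L_2(h)$ is the derivative of $\mathcal J$ in the direction $h$.

Let $\theta_\epsilon$ solve (4.3) with $W+\epsilon h$ and agree with $\theta$ near zero. By (4.5), $\theta_\epsilon\in\overline\Theta$ on $(0,x_0]$. Differentiating (4.3) and using (4.4), we find
$$\rho(N)^2\,\partial_\epsilon\theta_\epsilon(N)\big|_{\epsilon=0}=L_1(h).$$
If $L_1(h)>0$, then $\theta_\epsilon>\theta$ on $[N,+\infty)$ for small $\epsilon>0$. The perturbed pair is then admissible, so $L_2(h)\ge0$. It follows that $L_2=\mu L_1$ with $\mu>0$. After replacing $z$ by $\sqrt\mu\,z$, this says that $W=\gamma F(s)$ almost everywhere. So $z$ solves the nonlinear system.

*Step 4: the boundary conditions.* Lemma 2.3(i) gives $z(0^+)=0$.

Suppose that $\theta(+\infty)>\omega_n$. Choose a compact interval $A\subset(\omega_n,\theta(+\infty))$ on which $\lambda+\cos2\theta>0$. Given $h$, choose $X>\max(N,X_A)$ with $\theta(X)>\max A$. For small $\epsilon$ of either sign we have $\theta_\epsilon(X)>\max A$, so the perturbed pair is admissible by Lemma 4.4. This gives $L_2=0$, a contradiction.

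Hence $\theta(+\infty)=\omega_n$. Since $\sin2\omega<0$ and $\int_x^{x+1}|W|\to0$, equation (4.4) shows that $z$ decays exponentially. It is a bound state of index $n$. ∎

### 4.3 The range of the branches

In this subsection we take $\gamma\equiv1$ and assume

**(V′)** $V\in C^1(0,+\infty)$, $V(+\infty)=0$ and $\sup_{x>0}x^2|V'(x)|<1$.

By Gauss's law, this says that the charge inside every sphere centred at the origin is uniformly subcritical. It covers point, extended and screened nuclei of either sign.

Condition (V′) implies (V). Moreover, both functions $1/x\pm V$ decrease strictly from $+\infty$ to $0$, so $\lambda_*=0$. For $\lambda\neq0$ there is therefore $x_*$ such that $|E|<1/x$ on $(0,x_*)$ and $E\operatorname{sgn}\lambda>1/x$ on $(x_*,+\infty)$. By (4.5) and (4.3), every bound state satisfies
$$\theta\in\Theta\ \text{ on }(0,x_*],\qquad\lambda\theta'>0\ \text{ wherever }\cos2\theta=0.\tag{4.7}$$

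We shall use the Hamiltonian
$$\mathcal H=E|z|^2+2kuv/x+x^2\big(s+G(s)\big).$$
Since $\Gamma(F(s))=sF(s)-G(s)$, along solutions we have
$$\mathcal H'=-V'|z|^2-2kuv/x^2-2x\Gamma(W).\tag{4.8}$$

**Proposition 4.6.** *Let $n\in\mathbb Z$ and let $K\subset(-1,1)\setminus\{0\}$ be compact. The bound states of index $n$ with $\lambda\in K$ are bounded in $\mathcal X$.*

*Proof.* All constants below are independent of the solution. By Lemma 2.3(i), it suffices to bound $z$ on $[x_0,+\infty)$. Write $y=|z|^2/x^2$.

**Case $K\subset(0,1)$.** By (4.7), each zero of $\cos2\theta$ is crossed at most once, and upwards. Hence $-\pi/4<\theta<n\pi+3\pi/4$, and $s$ has at most $2n+1$ zeros.

Choose $\delta>0$ and $X\ge\max(x_0,2/\delta)$ such that
$$E-1/x\ge\delta,\qquad1-|E|-1/x\ge\delta\qquad\text{for }x\ge X .$$
Let $C_0>0$ bound both $-s-sF(s)$ and $-s-G(s)$ from above. Then $\theta'\ge\delta-C_0/y$ for $x\ge X$. As the range of $\theta$ has length at most $(n+1)\pi$, there is a point
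$$x_1\in[X,X+2(n+1)\pi/\delta]\qquad\text{with}\qquad y(x_1)\le2C_0/\delta .$$

*The interval $[x_0,x_1]$.* Put $p=v-u$, $q=v+u$ and $e_\pm=E\pm k/x$. Then
$$p'=-(1+W)p+e_+q,\qquad q'=(1+W)q-e_-p,\qquad(pq)'=e_+q^2-e_-p^2 .$$
Where $pq>0$ we have $W<0$. There, by (4.7), either $x>x_*$ or $k=1$, so $e_+>0$. Hence $(p^2)'\ge-2p^2$ and $(pq)'\ge-Cp^2$.

Where $pq<0$ we have similarly $W>0$ and $e_->0$. Hence $(q^2)'\ge0$ and $(pq)'\le Cq^2$.

Thus, on any subinterval $(x',x'')$ without zeros of $s$, we get $|pq|\le C|z(x'')|^2$. This bounds $W$, and then $z$ by Gronwall's lemma, in terms of $|z(x'')|$. Starting from $x_1$ and repeating at most $2n+2$ times, we bound $z$ on $[x_0,x_1]$.

*The interval $[x_1,+\infty)$.* The function $H=\mathcal H/x^2$ satisfies $H\ge\delta y-C_0$. By (4.8) we have $\mathcal H'\le2y-2x\Gamma(W)$, so
$$H'\le-\frac{2H}x+\frac{2(H+C_0)}{\delta x^2}\le\frac{C_0-H}x .$$
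Hence $H\le\max(H(x_1),C_0)$, and $y\le Y$ on $[x_1,+\infty)$ for a constant $Y$.

Next, (4.2) and (4.6) give
$$(uv/x^2)'\ge(\delta-|W|)y\ge\tfrac\delta2y-CY\Gamma(W).$$
Therefore, for all $X_1\ge x_1$,
$$\int_{X_1}^{+\infty}y\le C_1\Big(1+\int_{X_1}^{+\infty}\Gamma(W)\Big),$$
with $C_1$ independent of $X_1$. The integrals converge because $z$ decays exponentially. Fix $X_1\ge2C_1$ larger than every possible $x_1$. Integrating $\mathcal H'\le2y-2x\Gamma(W)$ and absorbing the last term of the previous inequality, we obtain
$$\int_{X_1}^{+\infty}x\,\Gamma(W)\,dx\le\mathcal H(X_1)+2C_1\le C .$$
Since $y\le Y$, the function $s$ is uniformly Lipschitz on $[X_1,+\infty)$. The integral bound then forces $W(x)\to0$ as $x\to+\infty$, uniformly with respect to the solution. Lemma 2.3(ii) and $|z|\le x\sqrt Y$ complete this case.

**Case $K\subset(-1,0)$.** Choose $X>x_0$ and $\delta>0$ with $-1+\delta\le E<-1/x$ for $x\ge X$. For such $x$ we have $\theta'<0$ at $\theta=n\pi+3\pi/4$. At $\theta=(n+1)\pi$ we have $W>0$, so $\theta'=E+1+W>0$. The angle cannot enter the interval between these two values, and its limit lies inside. Therefore
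$$\theta\in n\pi+(3\pi/4,\pi)\qquad\text{on }[X,+\infty).\tag{4.9}$$
On this half-line $W>0$, and $\rho/x$ is nonincreasing by (4.4). A bound on $\rho(X)$ thus bounds $W$ there. Lemma 2.2, applied as in Lemma 2.3(ii) with $b=1+W-E$ and $c=1+W+E$, then bounds $z$ on $[X,+\infty)$.

It remains to exclude a sequence of solutions with $\rho_j(x_j)\to\infty$ and $x_j\in[x_0,X]$. On $[x_0/2,X]$ the following facts hold:

- $\theta'>0$ at multiples of $\pi/2$ if $\rho$ is large, by (F);
- $\theta'<0$ at odd multiples of $\pi/4$, by (4.7);
- on the sectors $l\pi/2+[0,\pi/4]$, $l\in\mathbb Z$, we have $W\sin2\theta\ge0$, so $(\log\rho)'\ge-C$;
- on the sectors $l\pi/2+[\pi/4,\pi/2]$ we have $W\sin2\theta\le0$, so $(\log\rho)'\le C$.

If $\theta_j(x_j)$ lies in a sector of the first kind and $j$ is large, then $\rho_j$ stays large and $\theta_j$ stays in that sector up to $X$. This contradicts (4.9).

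So $\theta_j(x_j)$ lies in a sector of the second kind. Going backwards, $\theta_j$ stays in it, and $\rho_j\to\infty$ uniformly on $[x_0/2,x_0]$. There $\theta_j\in\Theta$, so $\eta=\theta_j-\theta^-$ lies in $(0,\pi/4]$ and
$$\eta'\ge E+\frac{\cos2\eta}x+(|W|-1)\sin2\eta .$$
For small $\epsilon$ we have $\eta'\ge c>0$ where $\eta\le\epsilon$, with $c$ independent of $\epsilon$. For large $j$ we have $\eta'\ge1/\epsilon$ where $\eta\ge\epsilon$. Hence $x_0/2\le\epsilon/c+\epsilon\pi/4$, which is false for small $\epsilon$. ∎

**Theorem 4.7.** *Assume (V′), (F) and $\gamma\equiv1$, and let $\lambda_n$ be an eigenvalue. Then $\lambda_n>0$ if $n\ge0$, and $\lambda_n<0$ if $n<0$. For each sign $\sigma$, the projection of $\mathcal C_n^\sigma\setminus\{(0,\lambda_n)\}$ on the $\lambda$-axis is exactly*
$$I_n=(0,\lambda_n)\quad\text{if }n\ge0,\qquad I_n=(-1,\lambda_n)\quad\text{if }n<0 .$$
*In the first case $\|z\|\to\infty$ as $\lambda\to0^+$ on the branch.*

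*Proof.* For $\lambda=0$, (4.5) shows that $k(v^2-u^2)$ increases strictly on $(0,+\infty)$. It is therefore positive along $\zeta_0$ and negative along $\xi_0$. Since $\vartheta_\infty(+\infty,0)=3\pi/4$, we get $\vartheta_0\in\Theta$ and $\vartheta_\infty\in\Theta+\pi/2$. Hence
$$-\pi<D(0)<0,\tag{4.10}$$
which gives the sign of $\lambda_n$.

By Theorem 4.5, the projection of $\mathcal C_n^\sigma$ is a subinterval of $I_n\cup\{\lambda_n\}$ containing $\lambda_n$. If it were proper, it would be relatively compact in $(-1,1)\setminus\{0\}$. Proposition 4.6 would then contradict Theorem 4.2.

Finally, a bounded sequence on the branch with $\lambda\to0$ would give, by Lemma 4.1, a point of $\Sigma_n^\sigma$ with $\lambda=0$. There is no such point. ∎

### 4.4 The Coulomb potential and a counterexample

For $V=-\nu/x$ with $0<\nu<1$, Sommerfeld's formula (see [14, Section 7.4] and [8]) states that the eigenvalues of (3.1) in $(-1,1)$ are exactly
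$$\Bigg(1+\frac{\nu^2}{\big(n+\frac{1-k}2+\sqrt{1-\nu^2}\big)^2}\Bigg)^{-1/2},\qquad n=0,1,2,\dots\tag{4.11}$$
By (4.10), the number (4.11) is $\lambda_n$, and $\lambda_n=-1$ for $n<0$.

**Corollary 4.8.** *Let $V=-\nu/x$ with $\nu>0$, and let $\gamma\equiv1$, $F(s)=s$.*

*(i) If $\nu<1$, a bound state of index $n$ exists if and only if $n\ge0$ and $0<\lambda<\lambda_n$. Each branch $\mathcal C_n^\pm$ contains a bound state at every such $\lambda$.*

*(ii) If $\nu\ge1$, there is no bound state.*

*Proof.* Part (i), in fact for every $F$ satisfying (F), follows from Theorems 4.5 and 4.7.

Let $\nu\ge1$ and let $z$ be a bound state. Put
$$\Delta=u^2-v^2,\qquad A=\lambda|z|^2+\Delta,\qquad N=\nu|z|^2+2kuv\ge0 .$$
These functions vanish at both ends. Identity (4.8), which holds for every $C^1$ potential, gives
$$\mathcal H=A+\frac Nx+\frac{\Delta^2}{2x^2},\qquad\mathcal H'=-\frac N{x^2}-\frac{\Delta^2}{x^3}\le0 .$$
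As $x\to0^+$ we have $x^2\mathcal H\to0$ and $(x^2\mathcal H)'=2xA+N\to0$. Hence $x\mathcal H\to0$. Since $(x\mathcal H)'\le A\to0$, it follows that $\limsup_{x\to0}\mathcal H\le0$.

But $\mathcal H$ is nonincreasing and vanishes at infinity. So $\mathcal H\equiv0$, and therefore $\Delta\equiv0$. Now (4.4) gives $|(\log\rho)'|\le1$, contradicting $\rho(0^+)=0$. ∎

In view of Theorem 4.5, one might expect each branch to cover $I_n$ under (V) alone. This is false.

**Proposition 4.9.** *Let $k=1$, $\gamma\equiv1$ and $F(s)=s$. There are a smooth $V$ satisfying (V) and a number $c>0$ such that $\lambda_0$ is an eigenvalue and $I_0=(0,\lambda_0)$, but $\lambda>c$ on $\mathcal C_0^\pm$.*

*Proof.* For the potential $-1/(2x)$, let $\bar\lambda$ be the eigenvalue of index $1$, and choose $R$ with $\vartheta_0(R,\bar\lambda)>\pi$. For large $L$, take a smooth $V$ with $-1/(2x)\le V\le1$, $V(+\infty)=0$ and
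$$V=-\frac1{2x}\ \text{ on }(0,R],\qquad V=1\ \text{ on }[R+1,L],\qquad V\ge0\ \text{ on }[L,+\infty).$$
Then $\lambda_*=0$, and $V+1/x\ge c:=1/(2R+2)$ on $(0,L]$. For $\lambda=\bar\lambda$ we have $E+1>0$, so $\vartheta_0>\pi$ on $[R,+\infty)$. Thus $\lambda_0<\bar\lambda$.

Put $K=[c,\bar\lambda]$, $2\delta=\min(c,1-\bar\lambda)$ and $X=L-\pi/\delta$. For $\lambda\in K$ we have $|E|\le1-2\delta$ on $[R+1,+\infty)$ and $E\le-2\delta$ on $[R+1,L]$. With $y=|z|^2/x^2$, consider the closed subset
$$\mathcal A=\{(z,\lambda)\in\Sigma_0^\sigma:\ \lambda\in K,\ \ y\le\delta\text{ on }[X,+\infty)\}$$
of $\Sigma_0^\sigma$.

For a bound state in $\mathcal A$, Lemma 2.2 gives $\theta\in(\pi/2,\pi)$ and $y\le Cy(X)$ on $[X,+\infty)$, with $C$ independent of $L$. On $[X,L]$ we have $\theta'\le-2\delta$ whenever $\theta\le3\pi/4$. As $\theta$ cannot reach $\pi/2$, it follows that $\theta(X)>3\pi/4$. The same argument gives $\vartheta_\infty(X,\lambda)>3\pi/4$.

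For $\lambda=c$, however, $E\le1/x$ on $(0,L]$, so angles starting in $\Theta$ stay below $3\pi/4$ there. Hence $D(c)<0$, so that $c<\lambda_0$, and $\mathcal A$ has no point with $\lambda=c$. By Theorem 4.5 it has none with $\lambda=\bar\lambda$ either.

As in (4.9), a bound state in $\mathcal A$ has $\theta\in(3\pi/4,\pi)$ on $[L/2,X]$. There $s$ and $\tau=-2uv/x^2$ are positive, and $y^2=s^2+\tau^2$. By (4.2),
$$s'=-\frac{2(s+y)}x+2E\tau\le-4\delta\tau,\qquad\tau'=-\frac{2\tau}x-2(1+s)y-2Es\le-2s^2 .$$
Young's inequality then gives
$$(s\tau)'\le-\delta(\tau^2+s^3)\le-\delta(s\tau)^{6/5}.$$
So $(s\tau)(3L/4)\le CL^{-5}$, and therefore $\int_{3L/4}^X(\tau^2+s^3)\le CL^{-5}$. Since $s$ and $\tau$ decrease, $y(X)\to0$ as $L\to\infty$, uniformly on $\mathcal A$.

For large $L$, every element of $\mathcal A$ thus has $y\le\delta/2$ on $[X,+\infty)$ and $\lambda$ in the interior of $K$. So $\mathcal A$ is also open in $\Sigma_0^\sigma$. It contains $(0,\lambda_0)$, and hence all of $\mathcal C_0^\sigma$. ∎
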